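\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\op}{\mathrm{Op}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Pseudodifferential operators with Beals--Fefferman symbols]
{Pseudodifferential operators with symbols in Beals--Fefferman classes
on Lebesgue and $\alpha$-modulation spaces}
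\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we consider the symbol classes $S(w,g)$ attached to an arbitrary
H\"ormander metric of the form $g=\varphi^{-2}|dx|^2+\Phi^{-2}|d\xi|^2$.
Under a regularity assumption on the weight $w$, we show that all operators with
symbols in $S(w,g)$ are of weak type $(p,p)$, $1\le p<2$, if and only if a Fourier
restriction inequality holds on the sublevel sets of $\Phi(x,\cdot)$, uniformly in $x$.
In particular, the weak type $(1,1)$ is equivalent to
$\int_{\Phi(x,\xi)\le t}w(x,\xi)^2\,d\xi\le Ct^n$.
A localized form of the condition governs the boundedness on $\alpha$-modulation spaces.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The $\alpha$-modulation spaces $M^{s,\alpha}_{p,q}$, $0\le\alpha<1$, of Gr\"obner \cite{Gr}
are built on a covering of the frequency space by balls with radii comparable to
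$\langle\xi\rangle^\alpha$. Kato and Tomita proved that a symbol which varies on this
same scale causes no loss.

\begin{theoremA}[{\cite[Theorem 1.1]{KT}}]
The inclusion $\op(S^0_{\alpha,\alpha})\subset\calL(M^{s,\alpha}_{p,q})$ holds
whenever $0\le\alpha<1$, $0<p,q\le\infty$ and $s\in\R$.
\end{theoremA}

When the symbol varies on a finer scale than the one defining the space, some decay is
usually needed. The model is Fefferman's theorem \cite{F73}.
If $0\le\delta\le\rho\le1$, $\delta<1$ and $1<p<\infty$, then $\op(S^b_{\rho,\delta})$
acts on $L^p$ exactly when $b\le-n(1-\rho)|1/p-1/2|$
(see \cite[Chapter VII, Section 5.12]{St}).
For $\rho>0$, the order $-n(1-\rho)/2$ gives the weak type $(1,1)$
(Fefferman \cite{F70}, \'Alvarez and Hounie \cite{AH}).

In these results the scale is a power of $\langle\xi\rangle$.
The calculus of Beals and Fefferman \cite{BF}, in the form given by
H\"ormander \cite[Chapter XVIII]{H}, allows the scale to be a function of $x$ and $\xi$,
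as the study of degenerate operators requires. Its classes $S(w,g)$ are defined by
\begin{equation}\label{class}
|\partial_x^\beta\partial_\xi^\gamma\sigma(x,\xi)|
\le C_{\beta,\gamma}\,w(x,\xi)\,\varphi(x,\xi)^{-|\beta|}\,\Phi(x,\xi)^{-|\gamma|},
\end{equation}
where $g=\varphi^{-2}|dx|^2+\Phi^{-2}|d\xi|^2$ is a H\"ormander metric and $w$ is a weight
for $g$ (see Section \ref{sec2.2}). Throughout, $g$ and $w$ have this meaning.
The class $S^b_{\rho,\delta}$ corresponds to
$\Phi=\langle\xi\rangle^\rho$, $\varphi=\langle\xi\rangle^{-\delta}$ and $w=\langle\xi\rangle^b$.

The class $\op(S(w,g))$ acts on $L^2$ exactly when $w$ is bounded.
For $p\ne2$, the results known to us concern special structures.
Operators of order zero were studied by Beals \cite{B1,B2} and by Nagel and Stein \cite{NS}.
Delgado \cite{D} proved estimates of Fefferman type in the calculus attached to a
non-negative symbol of second order. Sufficient conditions for the weak type $(1,1)$ in
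the Weyl--H\"ormander calculus were recently given by Cardona, Delgado and
Mart\'inez-Flores \cite{CDM}.
For Fourier multipliers singular on a sphere, the endpoint weak type estimates are due to
Christ \cite{C87,C88} and Tao \cite{T}.
The closest earlier characterization is that of Bakas, Ciccone, Di Plinio, Fraccaroli,
Parissis and Vitturi. It concerns multipliers of order zero on the line, and we state its
$L^p$ case.

\begin{theoremB}[\cite{BCDFPV}]
Let $1<p<2$, and let $E\subset\R$ be a closed null set.
The multipliers satisfying $|m^{(j)}(\xi)|\le\dist(\xi,E)^{-j}$, up to a fixed large order $j$,
are uniformly of weak type $(p,p)$ if and only if the sets
$\{\lfloor2^k\xi\rfloor:\xi\in E\}$, $k\in\Z$, are $\Lambda(p')$ sets with uniform constants.
\end{theoremB}

Our aim is a criterion for every metric of the above form, in every dimension,
and for symbols of general order.
For $1\le p\le2$ and a measurable function $v$ on $\R^n$, put
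\[
\nu=n\Big(\frac1p-\frac12\Big),\qquad
\|v\|_{(p)}=\sup\big\{\|v\widehat f\|_{L^2}:f\in\calS(\R^n),\ \|f\|_{L^p}\le1\big\}.
\]
We cut off the weight to the sublevel sets of $\Phi$, and define
\begin{equation}\label{defR}
w_{x,t}(\xi)=w(x,\xi)\chi_{\{\Phi(x,\xi)\le t\}},\qquad
R_p(w)=\sup_{x\in\R^n,\ t>0}t^{-\nu}\|w_{x,t}\|_{(p)}.
\end{equation}
Thus $R_p(w)<\infty$ means that $w_{x,t}$ obeys the same restriction inequality
as the characteristic function of a ball of radius $t$.

Let $0\le d\le n$. We call $w$ \emph{$d$-regular} if there is $K\ge2$ such that
\begin{equation}\label{regular}
w(x,\xi)^2\le K\sup_{0<\varrho\le Kt}
\Big(\frac{\varrho}{t}\Big)^d\varrho^{-n}\int_{|\eta-\xi|\le Kt}w_{x,\varrho}(\eta)^2\,d\eta
\qquad\text{whenever }\ \Phi(x,\xi)\le t\le\frac{|\xi|}{K}.
\end{equation}
This prevents $w$ from having isolated peaks. We will check the following in Lemma \ref{examples}.
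\begin{enumerate}
\item[(a)] Every weight is $0$-regular.
\item[(b)] If $w(x,\eta)\sim w(x,\xi)$ for $|\xi-\eta|\le|\xi|/2$, then $w$ is $n$-regular,
whatever the metric is. This covers the usual orders $w=\langle\xi\rangle^b$.
\item[(c)] If $\Phi(x,\lambda\xi)\sim\Phi(x,\xi)$ and $w(x,\lambda\xi)\sim w(x,\xi)$
for $1/2\le\lambda\le1$, then $w$ is $1$-regular.
\end{enumerate}
We can now state the main theorem.

\begin{theorem}\label{main}
Let $1\le p<2$, and let $w$ be $d$-regular for some $d>2n/p'$.
Then, all pseudodifferential operators with symbols in $S(w,g)$ are of weak type $(p,p)$
if and only if $R_p(w)<\infty$.
In that case, they are bounded on $L^r(\R^n)$ for $p<r<p'$.
\end{theorem}

\begin{remark}\label{precise}
The proof gives two statements which hold for every weight. Set
\[
w^*_{x,t}(\zeta)=\sup_{|\xi-\zeta|<t}w_{x,t}(\xi),\qquad
R^*_p(w)=\sup_{x\in\R^n,\ t>0}t^{-\nu}\|w^*_{x,t}\|_{(p)}.
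\]
The condition $R_p(w)<\infty$ is always necessary.
The condition $R_p^*(w)<\infty$ is always sufficient, and
\begin{equation}\label{mainest}
\|\sigma(X,D)f\|_{L^{p,\infty}}\le C\,R_p^*(w)\,\|\sigma;S(w,g)\|_N\,\|f\|_{L^p},
\end{equation}
where $C$ and $N$ depend only on $n$, $p$ and the structure constants of $g$ and $w$.
The regularity is used only to show that $R^*_p(w)\lesssim R_p(w)$.
\end{remark}

An $n$-regular weight is allowed in Theorem \ref{main} for every $p<2$.
For such weights the theorem determines the range of $L^r$-boundedness, apart from its endpoints.
Note also that \eqref{defR} involves one point $x$ at a time and does not involve $\varphi$.

For $p=1$ we have $\|v\|_{(1)}=\|v\|_{L^2}$, and the criterion becomes an integral.

\begin{corollary}\label{cor1}
Let $w$ be $d$-regular for some $d>0$.
Then, all pseudodifferential operators with symbols in $S(w,g)$ are of weak type $(1,1)$
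if and only if
\begin{equation}\label{integral}
\sup_{x\in\R^n,\ t>0}\ t^{-n}\int_{\Phi(x,\xi)\le t}w(x,\xi)^2\,d\xi<\infty.
\end{equation}
\end{corollary}

For $S^b_{\rho,\delta}$, condition \eqref{integral} reads $b\le-n(1-\rho)/2$ if $\rho>0$,
and $b<-n/2$ if $\rho=0$.
As another example, we obtain the exact order in the calculus of a degenerate elliptic
operator (see \cite{CCX,D} for this calculus).

\begin{corollary}\label{cor2}
Let $a(x)$ be a real positive semidefinite $n\times n$ matrix whose entries are smooth and
bounded together with all their derivatives. Let
$\Phi=(a(x)\xi\cdot\xi+\langle\xi\rangle)^{1/2}$, $\varphi=\Phi/\langle\xi\rangle$ and $b\ge0$.
Then, all pseudodifferential operators with symbols in $S(\Phi^{-b},g)$ are of weak type $(1,1)$
if and only if
\[
\det(a(x)+\varepsilon I)\gtrsim\varepsilon^{2b}
\qquad\text{for all }x\in\R^n\text{ and }0<\varepsilon\le1.
\]
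\end{corollary}

Next, we return to the setting of Theorem A.
Let $B_m$, $m\in\Z^n$, be the balls which define the $\alpha$-modulation spaces
(see Section \ref{sec2.3}). We use the notation \eqref{defR} also for the functions
$w(x,\xi)\chi_{B_m}(\xi)$.

\begin{theorem}\label{alpha}
Let $0\le\alpha<1$, $s\in\R$, $0<q\le\infty$ and $1\le p<2$.
Suppose that $\Phi\lesssim\langle\xi\rangle^\alpha$
and that $w$ is $d$-regular for some $d>2n/p'$.
\begin{enumerate}
\item If $\sup_mR_p(w\chi_{B_m})<\infty$, then
$\op(S(w,g))\subset\calL(M^{s,\alpha}_{r,q})$ for $p<r<p'$.
\item If $p>1$ and this inclusion holds for $r=p$ or for $r=p'$, then
$\sup_mR_p(w\chi_{B_m})<\infty$.
\end{enumerate}
\end{theorem}

The choice $\Phi=1/\varphi=\langle\xi\rangle^\alpha$, $w=1$, $p=1$ gives Theorem A
for $1<r<\infty$. Much rougher symbols are also admitted. For example, (1) applies with $p=1$
if $\varphi=w=1$ and $\Phi-1$ is the distance to the set of centers of the $B_m$.
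This class lies in no $S^0_{\rho,\delta}$ with $\rho>0$.

We add some comments on the scope of these results.
The assumption $d>0$ in Corollary \ref{cor1} cannot be removed (Remark \ref{counter}),
and for irregular weights we do not close the gap between $R_p$ and $R_p^*$.
Estimate \eqref{mainest} contains the endpoint Bochner--Riesz estimates of Christ and Tao
(Remark \ref{BR}), so $L^{p,\infty}$ cannot be replaced there by $L^p$.
We do not characterize the strong type at the endpoint,
and we do not treat metrics which are anisotropic in $\xi$.

The proof is a Calder\'on--Zygmund argument in which the bad part is estimated in $L^2$.
This idea is due to Fefferman \cite{F70} and Christ \cite{C88}, and it was used with many
frequencies in \cite{NOT,BCDFPV}. We carry it out by duality and Kolmogorov's inequality,
as in \cite{A}, through an inequality of Cotlar type related to the grand maximal
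truncation of Lerner \cite{Le}. Two further devices give this inequality for general $g$ and $w$.
A Taylor expansion in $x$ freezes the sublevel set of $\Phi$, and a square function
formed from the level sets of $w$ absorbs the weight.

Section \ref{sec2} fixes the notation and recalls the symbolic calculus.
Section \ref{sec3} contains the lemmas, the last of which is the inequality of Cotlar type.
The theorems and corollaries are proved in Section \ref{sec4}.
As in \cite{KT}, boundedness and weak type always mean the corresponding estimate
for $f\in\calS(\R^n)$.

\section{Preliminaries}\label{sec2}

\subsection{Basic notations}\label{sec2.1}
We write $a\lesssim b$ if $a\le Cb$, and $a\sim b$ if $a\lesssim b\lesssim a$.
We put $\langle\xi\rangle=1+|\xi|$, $\omega_z(x)=1+|x-z|^2$ and $\omega=\omega_0$.
The open ball with center $\xi$ and radius $t$ is $B(\xi,t)$.
Cubes are closed and have sides parallel to the axes,
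$2Q$ is the concentric double of $Q$, and $Q_0=[-1/2,1/2]^n$.
The space of bounded operators on $X$ is $\calL(X)$. We use
\[
\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx,\qquad
a(X,D)f(x)=(2\pi)^{-n}\int e^{ix\cdot\xi}a(x,\xi)\widehat f(\xi)\,d\xi,
\]
and $a(y,D)$ denotes the Fourier multiplier with symbol $a(y,\cdot)$.
If $a$ is smooth and its derivatives have polynomial growth, then integration by parts gives
\begin{equation}\label{comm}
a(X,D)(\omega_z^nu)(x)=\sum_{|\gamma|\le2n}P_\gamma(x-z)\,(\partial_\xi^\gamma a)(X,D)u(x),
\qquad u\in\calS,
\end{equation}
where the $P_\gamma$ are fixed polynomials of degree at most $2n$.

Let $\calM f=(M|f|^2)^{1/2}$, where $M$ is the Hardy--Littlewood maximal operator. Then
\begin{equation}\label{max}
\|\omega^{-n}f\|_{L^2}\lesssim\inf_{Q_0}\calM f,\qquad
\int_E\calM f\lesssim|E|^{1/2}\|f\|_{L^2}.
\end{equation}
The second estimate is Kolmogorov's inequality for the weak type $(2,2)$ operator $\calM$.
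For independent random signs $\epsilon_k$ and finitely many complex numbers $z_k$,
the Paley--Zygmund inequality states that
\begin{equation}\label{PZ}
\mathbb P\Big(\Big|\sum_k\epsilon_kz_k\Big|\ge\frac12\Big(\sum_k|z_k|^2\Big)^{1/2}\Big)\ge\frac3{16}.
\end{equation}

The quantity $\|v\|_{(p)}$ is increasing in $|v|$, countably subadditive and invariant under
translations of $v$. Moreover, $\|v\|_{(2)}\sim\|v\|_{L^\infty}$ and
$\|\chi_{B(\xi,t)}\|_{(p)}\sim t^\nu$. By translation invariance and Fubini's theorem,
\begin{equation}\label{conv}
\big\|(|v|^2*\chi_{B(0,t)})^{1/2}\big\|_{(p)}^2\lesssim t^n\|v\|_{(p)}^2.
\end{equation}
By duality, for $F,G\in L^2$,
\begin{equation}\label{dual}
|\widehat F|\le|v||G|\quad\Longrightarrow\quad
\|F\|_{L^{p'}}\lesssim\|v\|_{(p)}\|G\|_{L^2}.
\end{equation}

\subsection{Symbol classes}\label{sec2.2}
Let $\Phi$, $\varphi$ and $w$ be positive continuous functions on $\R^n\times\R^n$.
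To say that $g$ is a H\"ormander metric and $w$ is a weight for $g$ means that
$\Phi\varphi\ge1$, and that each of the functions $u=\Phi,\varphi,w$ satisfies
\begin{align}
\Big(\frac{u(y,\eta)}{u(x,\xi)}\Big)^{\pm1}&\le C_0
\quad\text{if }|x-y|\le c_0\varphi(x,\xi)\text{ and }|\xi-\eta|\le c_0\Phi(x,\xi),\label{slow}\\
\Big(\frac{u(y,\eta)}{u(x,\xi)}\Big)^{\pm1}&\le C_0
\big(1+\Phi(x,\xi)|x-y|+\varphi(x,\xi)|\xi-\eta|\big)^{N_0}
\quad\text{for all }x,y,\xi,\eta.\label{temp}
\end{align}
We call $c_0\le1$, $C_0$ and $N_0$ the structure constants.
We denote by $\|\sigma;S(w,g)\|_N$ the least constant for which \eqref{class} holds
for all $|\beta|+|\gamma|\le N$.
Since $1/\varphi\le\Phi$, every $\sigma\in S(w,g)$ satisfies
\begin{equation}\label{iso}
|\partial_x^\beta\partial_\xi^\gamma\sigma|\lesssim w\,\Phi^{|\beta|-|\gamma|}.
\end{equation}

\begin{proposition}[{\cite[Lemma 18.4.4, Theorems 18.5.4, 18.5.10, 18.6.2 and 18.6.3]{H}}]
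\label{calculus}
Let $w$ and $w'$ be weights for $g$, and let $\sigma\in S(w,g)$ and $\sigma'\in S(w',g)$.
\begin{enumerate}
\item $\sigma(X,D)$ is continuous on $\calS$, and its adjoint belongs to $\op(S(w,g))$.
\item $\sigma(X,D)\sigma'(X,D)$ belongs to $\op(S(ww',g))$.
\item If $w\le1$, then $\sigma(X,D)$ is bounded on $L^2$.
\item There is $\widetilde w\in S(w,g)$ with $\widetilde w\sim w$.
\end{enumerate}
The resulting seminorms and operator norms are controlled by finitely many seminorms of
$\sigma$ and $\sigma'$, with constants depending only on $n$ and the structure constants.
\end{proposition}

Let $x_0\in\R^n$ and $t>0$. Compose all functions with $(x,\xi)\mapsto(x_0+x/t,t\xi)$,
and then replace $\Phi,\varphi$ by $\Phi/t,t\varphi$.
This preserves the structure constants, the seminorms, $R_p(w)$ and $R_p^*(w)$,
and it conjugates each operator by a translation and a dilation.
We refer to this operation as \emph{rescaling}.

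Two consequences of \eqref{slow} will be used:
\begin{equation}\label{two}
\Phi(x,\eta)\le C_0\Phi(x,\xi)+c_0^{-1}|\xi-\eta|,\qquad
\sup w\lesssim R_p(w).
\end{equation}
For the first, distinguish whether $|\xi-\eta|\le c_0\Phi(x,\eta)$ or not.
For the second, note that $w_{x,t}\ge w(x,\xi)/C_0$ on $B(\xi,c_0\Phi(x,\xi))$
when $t=C_0\Phi(x,\xi)$.

Finally, $S(w,g)$ is a Fr\'echet space, and convergence of symbols in it implies pointwise
convergence of $\sigma(X,D)f$ for $f\in\calS$. Suppose that all operators in $\op(S(w,g))$
are of weak type $(p,p)$, or are bounded on $M^{s,\alpha}_{r,q}$. Then the closed graph theorem
for complete metrizable spaces shows that their norms are $\lesssim\|\sigma;S(w,g)\|_N$
for some $N$.

\subsection{$\alpha$-modulation spaces}\label{sec2.3}
For $0\le\alpha<1$ and $m\in\Z^n$, put $L_m=\langle m\rangle^{\alpha/(1-\alpha)}$,
$\xi_m=L_mm$ and $B_m=\{|\xi-\xi_m|\le CL_m\}$, with $C$ large.
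Take a smooth partition of unity $\{\eta_m\}$ such that $\supp\eta_m\subset B_m$ and
$|\partial^\gamma\eta_m|\lesssim L_m^{-|\gamma|}$.
The space $M^{s,\alpha}_{r,q}$ is defined by the quasi-norm
\[
\|f\|_{M^{s,\alpha}_{r,q}}
=\Big\|\langle m\rangle^{s/(1-\alpha)}\|\eta_m(D)f\|_{L^r}\Big\|_{\ell^q(\Z^n_m)}.
\]
We will use the functions
\[
\mu_m(\xi)=(1+L_m^{-2}|\xi-\xi_m|^2)^{-1/2}.
\]
By \cite[Lemma 3.3]{KT}, we have $(L_l+L_m)|l-m|\lesssim|\xi_l-\xi_m|$.
Combining this with $|\xi-\xi_m|\le L_m/\mu_m(\xi)$ and $\langle\xi_m\rangle^\alpha\sim L_m$,
we get
\begin{equation}\label{mu}
\mu_l(\xi)\mu_m(\xi)\lesssim\langle l-m\rangle^{-1},\qquad
\langle\xi\rangle^\alpha\lesssim L_m/\mu_m(\xi).
\end{equation}
In particular, a fixed dilate of $B_m$ meets only boundedly many $B_l$.
We let $\widetilde\eta_m$ be the sum of those $\eta_l$ for which $B_l$ meets $B_m$,
so that $\eta_m\widetilde\eta_m=\eta_m$.

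\section{Lemmas}\label{sec3}

We begin with the regularity condition.

\begin{lemma}\label{examples}
Assertions {\rm(a)}, {\rm(b)} and {\rm(c)} of Section \ref{sec1} hold.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{examples}]
Let $K$ be large and $\Phi(x,\xi)\le t\le|\xi|/K$.
For (a), take $\varrho=C_0\Phi(x,\xi)$ in \eqref{regular} and integrate over
$B(\xi,c_0\Phi(x,\xi))$.
For (b), take $\varrho=Kt$. On $B(\xi,t)$ we have $\Phi(x,\cdot)\le Kt$ by \eqref{two},
and $w(x,\cdot)\sim w(x,\xi)$. Thus it suffices to integrate over this ball.

For (c), consider the segment of length $t$ which starts at $\xi$ and points to the origin.
By the assumption and \eqref{slow}, we have $\Phi(x,\cdot)\sim\Phi(x,\xi)$ and
$w(x,\cdot)\sim w(x,\xi)$ on the tube of radius $c\Phi(x,\xi)$ about this segment,
where $c$ is small. The tube has measure $\gtrsim t\,\Phi(x,\xi)^{n-1}$.
Hence \eqref{regular} holds with $d=1$ and $\varrho$ a fixed multiple of $\Phi(x,\xi)$.
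\end{proof}

\begin{lemma}\label{star}
Let $1\le p<2$, and let $w$ be $d$-regular with $d>2n/p'$. Then $R_p^*(w)\lesssim R_p(w)$.
If moreover $\Phi\lesssim\langle\xi\rangle^\alpha$, then
$\sup_mR_p^*(w\chi_{B_m})\lesssim\sup_mR_p(w\chi_{B_m})$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{star}]
Fix $x$ and $t$, and put $\varrho_j=2^{-j}Kt$ and $B=B(0,(K+1)t)$.
If $|\xi-\zeta|<t$ and $\Phi(x,\xi)\le t$, then either $\zeta\in B$
or \eqref{regular} applies at $\xi$. Therefore,
\begin{equation}\label{starpt}
(w^*_{x,t})^2\lesssim(\sup w)^2\chi_B
+\sum_{j\ge0}2^{-jd}\varrho_j^{-n}\,\big(w_{x,\varrho_j}^2*\chi_B\big).
\end{equation}
By \eqref{conv}, \eqref{two} and the identity $n-2\nu=2n/p'$, we obtain
\[
\|w^*_{x,t}\|_{(p)}^2
\lesssim R_p(w)^2\Big(t^{2\nu}+\sum_{j\ge0}2^{-jd}\varrho_j^{2\nu-n}t^n\Big)
\lesssim R_p(w)^2\,t^{2\nu}\sum_{j\ge0}2^{-j(d-2n/p')}.
\]
The series converges, which proves the first assertion.

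For the second, put $R=\sup_mR_p(w\chi_{B_m})$, and let $B_m^*$ be a large fixed dilate of $B_m$.
Then $R_p(w\chi_{B_m^*})\lesssim R$.
Since $B(\xi,c_0\Phi(x,\xi))\subset B_m^*$ for $\xi\in B_m$,
the proof of \eqref{two} gives $\sup w\lesssim R$.
If $t\le L_m$, then \eqref{starpt} holds with $w\chi_{B_m}$ on the left
and $w\chi_{B_m^*}$ in the sum, and we conclude as before.
If $t>L_m$, then $(w\chi_{B_m})^*_{x,t}$ is bounded by $\sup w$
and vanishes outside a ball of radius $\lesssim t$.
\end{proof}

The next lemma treats symbols which vary on a single scale.

\begin{lemma}\label{single}
Let $1\le p\le2$, and let $a$ be smooth with derivatives of polynomial growth. Suppose that
\[
\|\partial_x^\beta\partial_\xi^\gamma a(y,\cdot)\|_{(p)}\le B
\qquad\text{for }y\in\R^n,\ |\beta|\le n,\ |\gamma|\le2n.
\]
Then, for all $z\in\R^n$ and $u\in\calS$,
\[
\|a(X,D)u\|_{L^{p'}(z+Q_0)}\lesssim B\,\|\omega_z^{-n}u\|_{L^2}.
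\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{single}]
Put $Q=z+Q_0$. For $x\in Q$, we apply the Sobolev inequality on $Q$ to the function
$y\mapsto a(y,D)u(x)$ and get
\[
|a(X,D)u(x)|\le\sum_{\beta\in\{0,1\}^n}\int_Q|(\partial_x^\beta a)(y,D)u(x)|\,dy.
\]
For fixed $y$, we write $u=\omega_z^nu_1$ and use \eqref{comm} and \eqref{dual}. This gives
\[
\|(\partial_x^\beta a)(y,D)u\|_{L^{p'}(Q)}
\lesssim\sum_{|\gamma|\le2n}\|(\partial_x^\beta\partial_\xi^\gamma a)(y,D)u_1\|_{L^{p'}}
\lesssim B\|u_1\|_{L^2}.
\]
Minkowski's inequality finishes the proof.
\end{proof}

In the rest of this section, $1\le p<2$, and we assume that
\begin{equation}\label{standing}
\Phi\in S(\Phi,g),\qquad w\in S(w,g),\qquad w\le1,\qquad R_p^*(w)\lesssim1.
\end{equation}
Note that $R_p(w)\le R_p^*(w)$.
The implicit constants may depend on finitely many seminorms of the symbols involved.

Fix a smooth function $\theta$ with $\theta=1$ on $[0,1]$ and $\theta=0$ on $[2,\infty)$.
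The functions $\theta(\Phi/t)$, $t>0$, are bounded in $S(1,g)$.
For a symbol $a$, we define
\[
a^{\rm low}=\theta(\Phi)a,\qquad a^{\rm high}=a-a^{\rm low},\qquad
Pa(x,\xi)=\sum_{|\beta|<2n}\frac{x^\beta}{\beta!}\,\partial_x^\beta a^{\rm low}(0,\xi).
\]
The advantage of $Pa$ is that the Fourier transform of $(Pa)(X,D)u$ is supported in the fixed set
$\{\Phi(0,\cdot)\le2\}$. We first show that $a-Pa$ is an error term.

\begin{lemma}\label{error}
Let $u\in C_c^\infty(\R^n)$.
\begin{enumerate}
\item If $a\in S(1,g)$, then
$\|\omega^{-3n}(a-Pa)(X,D)u\|_{L^2}\lesssim\|\omega^{-n}u\|_{L^2}$.
\item If $a\in S(w,g)$ and $u=0$ on $2Q_0$, then
$\|(a-Pa)(X,D)u\|_{L^{p'}(Q_0)}\lesssim\|\omega^{-n}u\|_{L^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{error}]
By Taylor's formula,
\begin{equation}\label{taylor}
a-Pa=a^{\rm high}+\sum_{|\beta|=2n}\frac{2n}{\beta!}\,x^\beta
\int_0^1(1-\lambda)^{2n-1}b_{\beta,\lambda}\,d\lambda,
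\qquad
b_{\beta,\lambda}(x,\xi)=(\partial_x^\beta a^{\rm low})(\lambda x,\xi).
\end{equation}

\noindent Step 1: the Taylor remainder.
Let $|\beta'|\le n$ and $|\gamma|\le2n$.
We have $\Phi\le2$ on the support of $a^{\rm low}$, and $2n+|\beta'|-|\gamma|\ge0$.
Hence \eqref{iso} shows that
$|\partial_x^{\beta'}\partial_\xi^\gamma b_{\beta,\lambda}(y,\xi)|$
is $\lesssim1$ in case (1), and is $\lesssim w_{\lambda y,2}(\xi)$ in case (2).
In case (2), Lemma \ref{single} directly gives
\[
\|b_{\beta,\lambda}(X,D)u\|_{L^{p'}(Q_0)}\lesssim\|\omega^{-n}u\|_{L^2}.
\]
In case (1), we use Lemma \ref{single} with the exponent $2$, together with
$\omega\le2\omega(z)\omega_z$, to obtain
\[
\|\omega^{-3n}x^\beta b_{\beta,\lambda}(X,D)u\|_{L^2(z+Q_0)}
\lesssim\omega(z)^{-2n}\|\omega_z^{-n}u\|_{L^2}
\lesssim\omega(z)^{-n}\|\omega^{-n}u\|_{L^2}.
\]
We then sum over $z\in\Z^n$.
Both estimates are uniform in $\lambda$, so the remainder in \eqref{taylor}
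satisfies the desired bounds.

\noindent Step 2: the term $a^{\rm high}$ in case (1).
Since $\Phi\ge1$ on the support of $a^{\rm high}$, each $\partial_\xi^\gamma a^{\rm high}$
belongs to $S(1,g)$. By \eqref{comm} and Proposition \ref{calculus} (3),
\[
\|\omega^{-n}a^{\rm high}(X,D)u\|_{L^2}\lesssim\|\omega^{-n}u\|_{L^2}.
\]

\noindent Step 3: the term $a^{\rm high}$ in case (2).
We write $a^{\rm high}=\sum_{j\ge1}a_j$, where
$a_j=(\theta(2^{-j}\Phi)-\theta(2^{1-j}\Phi))a$.
On the support of $a_j$ we have $2^{j-1}\le\Phi\le2^{j+1}$. Thus, by \eqref{iso},
\[
|\partial_x^\beta\partial_\xi^\gamma a_j(y,\xi)|
\lesssim2^{j(|\beta|-|\gamma|)}\,w_{y,2^{j+1}}(\xi).
\]
Therefore $a_j(2^{-j}x,2^j\xi)$ satisfies the assumption of Lemma \ref{single} with $B\lesssim1$.
Divide $Q_0$ into $2^{jn}$ cubes $Q'$ of side length $2^{-j}$, and let $z$ be the center of $Q'$.
Undoing the dilation, we get
\[
\|a_j(X,D)u\|_{L^{p'}(Q')}
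\lesssim2^{j\nu}\big\|(1+4^j|\cdot-z|^2)^{-n}u\big\|_{L^2}
\lesssim2^{j(\nu-2n)}\|\omega^{-n}u\|_{L^2},
\]
because $|x-z|\gtrsim\langle x\rangle$ for $x\notin2Q_0$.
Summing over $Q'$ leaves the factor $2^{j(\nu-n)}$, which is summable in $j$ since $\nu\le n/2$.
\end{proof}

We now decompose a symbol $\tau\in S(w,g)$ according to the size of $w$.
Take $\kappa\in C_c^\infty((1/2,2))$ with $\sum_{i\in\Z}\kappa(2^i\lambda)=1$ for $\lambda>0$,
and set
\[
\tau_i=2^i\kappa(2^iw)\tau,\qquad
Uu=\Big(\sum_{i\ge0}|\tau_i(X,D)u|^2\Big)^{1/2}.
\]
Since $w\le1$, we have $\tau=\sum_{i\ge0}2^{-i}\tau_i$.
The supports of the $\tau_i$ overlap at most twice, so the finite sums
$\sum_i\pm\tau_i$ form a bounded subset of $S(1,g)$.
Applying Proposition \ref{calculus} (3) and averaging over the signs, we obtain
\begin{equation}\label{U}
\|Uu\|_{L^2}\lesssim\|u\|_{L^2}.
\end{equation}
The following inequality is the heart of the proof.

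\begin{lemma}\label{cotlar}
Let $Q$ be a cube, and let $u\in C_c^\infty(\R^n)$ vanish on $2Q$. Then
\[
\|\tau(X,D)u\|_{L^{p'}(Q)}\lesssim|Q|^{1/p'}\inf_Q\big(\calM u+\calM(Uu)\big).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{cotlar}]
Rescaling preserves \eqref{standing} and the definition of the $\tau_i$,
so we may assume that $Q=Q_0$.
By Lemma \ref{error} (2) and \eqref{max}, it suffices to show that
$V=(P\tau)(X,D)u$ satisfies
\begin{equation}\label{goal}
\|V\|_{L^{p'}(Q_0)}\lesssim\|\omega^{-n}u\|_{L^2}+\|\omega^{-n}Uu\|_{L^2}.
\end{equation}
Choose $\phi\in\calS$ with $|\phi|\ge1$ on $Q_0$ and $\supp\widehat\phi\subset B(0,1)$.
Put $V_i=(P\tau_i)(X,D)u$, so that
\[
\phi V_i=\sum_{|\beta|<2n}\frac{x^\beta\phi}{\beta!}\,(\partial_x^\beta\tau_i^{\rm low})(0,D)u.
\]
The multipliers here are uniformly bounded, and hence
$\phi V=\sum_{i\ge0}2^{-i}\phi V_i$ in $L^2$.
They vanish outside the set
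\[
F_i=\{\xi:\Phi(0,\xi)\le2,\ w(0,\xi)\ge2^{-i-1}\}.
\]
Consequently, $\widehat{\phi V_i}$ vanishes outside $F_i+B(0,1)$,
and on this set we have $w^*_{0,2}\ge2^{-i-1}$.
In other words, only the indices with $2^{-i}\le2w^*_{0,2}(\xi)$ contribute to
$\widehat{\phi V}(\xi)$. The Cauchy--Schwarz inequality then yields
\[
|\widehat{\phi V}(\xi)|
\le\Big(\sum_{i:\,2^{-i}\le2w^*_{0,2}(\xi)}4^{-i}\Big)^{1/2}
\Big(\sum_i|\widehat{\phi V_i}(\xi)|^2\Big)^{1/2}
\le3w^*_{0,2}(\xi)\Big(\sum_i|\widehat{\phi V_i}(\xi)|^2\Big)^{1/2}.
\]
By \eqref{dual} and $R_p^*(w)\lesssim1$,
\[
\|\phi V\|_{L^{p'}}^2\lesssim\sum_i\|\phi V_i\|_{L^2}^2
\le2\|\phi\,Uu\|_{L^2}^2+2\sum_i\|\phi\,(\tau_i-P\tau_i)(X,D)u\|_{L^2}^2.
\]
Since $P$ is linear, each partial sum of the last series is the average over the signs of
$\|\phi\,(a-Pa)(X,D)u\|_{L^2}^2$, where $a=\sum_i\pm\tau_i$.
By Lemma \ref{error} (1), it is $\lesssim\|\omega^{-n}u\|_{L^2}^2$.
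This proves \eqref{goal}.
\end{proof}

\section{Proof of the main theorems}\label{sec4}

We first prove the necessity, in a quantitative form.

\begin{lemma}\label{necessity}
Let $1\le p<2$, and let $w$ be any weight for $g$. Suppose that
\[
\|\sigma(X,D)f\|_{L^{p,\infty}}\le B\,\|\sigma;S(w,g)\|_N\|f\|_{L^p}
\]
for all $\sigma\in S(w,g)$ and $f\in\calS$. Then $R_p(w)\le CB$,
where $C$ depends only on $n$, $p$, $N$ and the structure constants.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{necessity}]
Put $F=\{\xi:1/2<\Phi(0,\xi)\le1\}$. It suffices to prove
\begin{equation}\label{level}
\|w(0,\cdot)\chi_F\|_{(p)}\lesssim B.
\end{equation}
Indeed, rescaling then gives
$\|w(x,\cdot)\chi_{\{t/2<\Phi(x,\cdot)\le t\}}\|_{(p)}\lesssim Bt^\nu$ for all $x$ and $t$.
As $\nu>0$, we can sum these estimates over $t,t/2,t/4,\dots$.

Let $c=c_0/8$, and let $\{\zeta_k\}$ be a maximal $c$-separated subset of $F$.
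Write $w_k=w(0,\zeta_k)$ and $\varphi_k=\varphi(0,\zeta_k)$, and note that $\varphi_k\ge1$.
Fix a finite set $I$ of indices. For $\psi\in C_c^\infty(B(0,2c))$, define
\[
S_\psi f=\Big(\sum_{k\in I}w_k^2\,|\psi(D-\zeta_k)f|^2\Big)^{1/2}.
\]
The constants below may depend on $\psi$, but not on $I$.

\noindent Step 1: we show that $\|S_\psi f\|_{L^\infty}\lesssim B\|f\|_{L^p}$.
Take $\vartheta\in C_c^\infty(B(0,c_0))$ equal to $1$ on $B_0=B(0,c_0/2)$.
For signs $\epsilon_k$, set
\[
\sigma_\epsilon(x,\xi)=\sum_{k\in I}\epsilon_kw_k\,\vartheta(x/\varphi_k)\,\psi(\xi-\zeta_k).
\]
By \eqref{slow}, we have $w\sim w_k$, $\varphi\sim\varphi_k$ and $\Phi\sim1$
on the support of the $k$-th term. These supports have bounded overlap,
so the $\sigma_\epsilon$ are bounded in $S(w,g)$. On $B_0$, we have
\[
\sigma_\epsilon(X,D)f=\sum_{k\in I}\epsilon_kw_k\,\psi(D-\zeta_k)f.
\]
Let $A=\|S_\psi f\|_{L^\infty}$. After translating $f$, we may assume that $S_\psi f(0)=A$.
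The Fourier transform of $(S_\psi f)^2$ is supported in $B(0,c_0/2)$,
so Bernstein's inequality gives $|\nabla(S_\psi f)^2|\le c_0A^2/2$.
Hence $S_\psi f\ge A/2$ on $B_0$.
By \eqref{PZ} and Fubini's theorem, there is a choice of signs such that
$|\sigma_\epsilon(X,D)f|\ge A/4$ on a set of measure at least $3|B_0|/16$.
The assumption now gives $A\lesssim B\|f\|_{L^p}$.

\noindent Step 2: we pass to $L^2$.
The function $\widetilde\psi=(1-\Delta)^n\psi$ is also supported in $B(0,2c)$,
and its inverse Fourier transform is $\omega^n$ times that of $\psi$.
Therefore, by Step 1,
\[
S_\psi f(x)=S_{\widetilde\psi}(\omega_x^{-n}f)(x)
\lesssim B\,\big(\omega^{-np}*|f|^p\big)(x)^{1/p}.
\]
Young's inequality in $L^{2/p}$ yields $\|S_\psi f\|_{L^2}\lesssim B\|f\|_{L^p}$.
Finally, choose $\psi=1$ on $B(0,c)$ and let $I$ exhaust all indices.
Since the balls $B(\zeta_k,c)$ cover $F$, we have
$w(0,\xi)^2\chi_F(\xi)\lesssim\sum_kw_k^2|\psi(\xi-\zeta_k)|^2$.
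Thus \eqref{level} follows from Plancherel's theorem.
\end{proof}

We are ready to prove Theorem \ref{main}, together with Remark \ref{precise}.

\begin{proof}[Proof of Theorem \ref{main}]
The ``ONLY IF'' part follows from Lemma \ref{necessity} and the last paragraph of
Section \ref{sec2.2}. For the ``IF'' part, by Lemma \ref{star}, it is enough to prove
\eqref{mainest} for an arbitrary weight with $R_p^*(w)<\infty$.

By Proposition \ref{calculus} (4), we can replace $\Phi$ and $w$ by equivalent smooth functions.
This does not change the symbol classes, and it changes $R^*_p(w)$ by a bounded factor.
Dividing $w$ by a multiple of $R_p^*(w)$ and using \eqref{two},
we may therefore assume \eqref{standing}.
Let $T=\sigma(X,D)$, where $\sigma$ lies in a bounded subset of $S(w,g)$.
By Proposition \ref{calculus}, $T$ is bounded on $L^2$,
and $T^*=\tau(X,D)$ with $\tau$ in a bounded subset of $S(w,g)$.

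Let $f\in L^p\cap L^2$ and $\lambda>0$.
Consider the maximal dyadic cubes $Q$ with $\int_Q|f|^p>\lambda^p|Q|$.
Let $\Omega$ be their union, and let $\Omega^*$ be the union of the cubes $2Q$. Then
\[
|\Omega^*|\lesssim|\Omega|\le\lambda^{-p}\|f\|_{L^p}^p,\qquad
\|f\|_{L^p(Q)}\lesssim\lambda|Q|^{1/p},\qquad
|f|\le\lambda\ \text{ a.e. outside }\Omega.
\]
The $L^2$-boundedness gives
\begin{equation}\label{good}
\|T(f\chi_{\R^n\setminus\Omega})\|_{L^2}^2\lesssim\lambda^{2-p}\|f\|_{L^p}^p.
\end{equation}
Next, let $\mathcal Q$ be a finite family of these cubes, and put
$b=\sum_{Q\in\mathcal Q}f\chi_Q$.
Suppose that $u\in C_c^\infty$ vanishes on $2Q$ for every $Q\in\mathcal Q$.
By Lemma \ref{cotlar}, \eqref{max} and \eqref{U},
\begin{align*}
|\langle Tb,u\rangle|
&\le\sum_{Q\in\mathcal Q}\|f\|_{L^p(Q)}\|\tau(X,D)u\|_{L^{p'}(Q)}
\lesssim\lambda\sum_{Q\in\mathcal Q}|Q|\inf_Q\big(\calM u+\calM(Uu)\big)\\
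&\le\lambda\int_\Omega\big(\calM u+\calM(Uu)\big)
\lesssim\lambda|\Omega|^{1/2}\|u\|_{L^2}.
\end{align*}
Such functions $u$ are dense in $L^2$ of the complement of the closed set
$\bigcup_{Q\in\mathcal Q}2Q$.
Hence $\|Tb\|_{L^2(\R^n\setminus\Omega^*)}\lesssim\lambda|\Omega|^{1/2}$.
As $\mathcal Q$ increases to the whole family, $b$ tends to $f\chi_\Omega$ in $L^2$, and so
\begin{equation}\label{bad}
\|T(f\chi_\Omega)\|_{L^2(\R^n\setminus\Omega^*)}^2\lesssim\lambda^{2-p}\|f\|_{L^p}^p.
\end{equation}
Combining \eqref{good} and \eqref{bad} with Chebyshev's inequality, we arrive at
\[
|\{|Tf|>\lambda\}|\le|\Omega^*|+\lambda^{-2}\|Tf\|^2_{L^2(\R^n\setminus\Omega^*)}
\lesssim\lambda^{-p}\|f\|_{L^p}^p.
\]
This is \eqref{mainest}. The Marcinkiewicz theorem gives the $L^r$-boundedness for $p<r\le2$.
Applying it to $T^*$, we get the range $2\le r<p'$.
These bounds are uniform in the same sense as \eqref{mainest}.
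\end{proof}

Corollary \ref{cor1} is the case $p=1$ of Theorem \ref{main}. We turn to Corollary \ref{cor2}.

\begin{proof}[Proof of Corollary \ref{cor2}]
The metric is a H\"ormander metric (see \cite{CCX,D}),
and $w=\Phi^{-b}$ is $1$-regular by (c).
Since $\Phi\ge1$, a dyadic decomposition shows that \eqref{integral} is equivalent to
\[
|\{\xi:\Phi(x,\xi)\le t\}|\lesssim t^{n+2b}\qquad\text{for }x\in\R^n,\ t\ge2.
\]
For $t\ge2$, this sublevel set contains the ellipsoid
$\{a(x)\xi\cdot\xi+t^{-2}|\xi|^2\le t^2/16\}$,
and it is contained in the ellipsoid with $2t^2$ in place of $t^2/16$.
Its measure is therefore comparable to $t^n\det(a(x)+t^{-2}I)^{-1/2}$.
It remains to put $\varepsilon=t^{-2}$ and to apply Corollary \ref{cor1}.
\end{proof}

For Theorem \ref{alpha}, we reduce the problem to $L^r$.
Suppose that $\Phi\lesssim\langle\xi\rangle^\alpha$.
The function $L_m/\mu_m$ is $1$-Lipschitz, and $1/\varphi\le\Phi\lesssim L_m/\mu_m$ by \eqref{mu}.
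It follows that each power $\mu_m^N$, $N\in\R$, is a weight for $g$,
with structure constants independent of $m$.
It also follows that $\mu_m^N$ and $\eta_m$ are bounded in $S(\mu_m^N,g)$, uniformly in $m$.

\begin{lemma}\label{local}
Let $\Phi\lesssim\langle\xi\rangle^\alpha$, $1<r<\infty$, $0<q\le\infty$, $s\in\R$ and
$N>2n+2|s|/(1-\alpha)$.
Then $\op(S(w,g))\subset\calL(M^{s,\alpha}_{r,q})$ if and only if there is $N'$ such that
\begin{equation}\label{uniform}
\|\sigma(X,D)\|_{\calL(L^r)}\lesssim\|\sigma;S(w\mu_m^N,g)\|_{N'}
\qquad\text{for all }m\in\Z^n\text{ and }\sigma\in S(w\mu_m^N,g).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{local}]
Assume \eqref{uniform}, and let $\sigma\in S(w,g)$ and $J>0$.
By Proposition \ref{calculus} (2), the symbols of $\eta_l(D)\sigma(X,D)\eta_m(D)$
are bounded in $S(w\mu_l^J\mu_m^{J+N},g)$.
By \eqref{mu}, their seminorms in $S(w\mu_m^N,g)$ are $\lesssim\langle l-m\rangle^{-J}$. Hence
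\[
\|\eta_l(D)\sigma(X,D)f\|_{L^r}
\lesssim\sum_m\langle l-m\rangle^{-J}\|\widetilde\eta_m(D)f\|_{L^r}.
\]
We take $J$ large, multiply by $\langle l\rangle^{s/(1-\alpha)}$ and take the $\ell^q$ quasi-norm.
This gives the boundedness on $M^{s,\alpha}_{r,q}$.

Conversely, assume the inclusion. Testing it on the functions $\eta_{l'}(D)f$, we find that
\[
\|\eta_l(D)\tau(X,D)\eta_{l'}(D)\|_{\calL(L^r)}\lesssim\langle l-l'\rangle^{|s|/(1-\alpha)}
\]
for $\tau$ in a bounded subset of $S(w,g)$.
Let $\sigma$ be bounded in $S(w\mu_m^N,g)$.
By Proposition \ref{calculus} (2), we can write
$\sigma(X,D)=\mu_m^{N/2}(D)\tau(X,D)\mu_m^{N/2}(D)$ with $\tau$ bounded in $S(w,g)$. Then
\[
\sigma(X,D)=\sum_{l,l'}(\mu_m^{N/2}\widetilde\eta_l)(D)\,
\big[\eta_l(D)\tau(X,D)\eta_{l'}(D)\big]\,(\mu_m^{N/2}\widetilde\eta_{l'})(D).
\]
The function $\mu_m^{N/2}\widetilde\eta_l$ is supported in a ball of radius $\lesssim L_l$.
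By \eqref{mu}, its derivatives of order $j$ are $\lesssim\langle l-m\rangle^{-N/2}L_l^{-j}$.
Its multiplier norm on $L^r$ is thus $\lesssim\langle l-m\rangle^{-N/2}$.
The double series converges by the choice of $N$, and \eqref{uniform} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alpha}]
Fix $N$ as in Lemma \ref{local}.
By \eqref{mu}, we have $w\mu_m^N\lesssim\sum_l\langle l-m\rangle^{-N}w\chi_{B_l}$.
Under the assumption of (1), Lemma \ref{star} gives
\[
R_p^*(w\mu_m^N)\lesssim\sum_l\langle l-m\rangle^{-N}R_p^*(w\chi_{B_l})\lesssim1.
\]
The proof of Theorem \ref{main} then yields \eqref{uniform} for $p<r<p'$, and (1) follows.

Under the assumption of (2), we have \eqref{uniform} for $r=p$ or for $r=p'$.
In the latter case we take adjoints, so that \eqref{uniform} holds for $r=p$ in both cases.
Lemma \ref{necessity} gives $R_p(w\mu_m^N)\lesssim1$.
Since $\mu_m\sim1$ on $B_m$, this proves (2).
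\end{proof}

\begin{remark}\label{BR}
The uniformity of \eqref{mainest} allows $\Phi$ to vanish in the limit.
Let $\mu$ be a positive measure with compact support $\Sigma$ such that
\[
\mu(B(\xi,t))\gtrsim t^a\quad(\xi\in\Sigma,\ 0<t\le1),\qquad
\|\widehat f\|_{L^2(\mu)}\lesssim\|f\|_{L^p}.
\]
Suppose that $\lambda=a/2-n/p'>0$.
Let $\sigma$ be a compactly supported function which vanishes on $\Sigma$ and satisfies
$|\partial^\gamma\sigma(\xi)|\lesssim\dist(\xi,\Sigma)^{\lambda-|\gamma|}$ outside $\Sigma$.
Then $\sigma(D)$ is of weak type $(p,p)$.

Indeed, for $0<\varepsilon<1$, take $\Phi=\varepsilon+\dist(\xi,\Sigma)$,
$\varphi=1/\varepsilon$ and $w=\min(\Phi,1)^\lambda$.
The structure constants do not depend on $\varepsilon$.
For $t\le1$, we have $(w^*_{x,t})^2\lesssim t^{2\lambda-a}\,\mu*\chi_{B(0,3t)}$, and hence
$\|w^*_{x,t}\|_{(p)}^2\lesssim t^{2\lambda-a+n}=t^{2\nu}$.
For $t\ge1$, the function $w^*_{x,t}$ is bounded and vanishes outside a ball of radius
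$\lesssim t$. Thus $R^*_p(w)\lesssim1$.
If we smoothly remove from $\sigma$ the part within distance about $\varepsilon$ of $\Sigma$,
we get symbols which are bounded in $S(w,g)$ and tend uniformly to $\sigma$.
The assertion follows from \eqref{mainest} and Fatou's lemma.
For the unit sphere and $p$ in the Stein--Tomas range, this is the endpoint Bochner--Riesz
estimate of \cite{C87,C88,T}.
\end{remark}

\begin{remark}\label{counter}
We show that Corollary \ref{cor1} fails for $d=0$.
Let $n=1$ and $\zeta_j=2^{2^j}$ for $j\ge1$, and set
\[
\varphi=1,\qquad
\Phi=\min_j\,(2^j+|\xi-\zeta_j|),\qquad
w=\max_jv_j,\qquad
v_j=\frac{2^j}{2^j+|\xi-\zeta_j|}.
\]
Each function $2^j+|\xi-\zeta_j|$ is $1$-Lipschitz and is at least $\Phi\ge2$.
Hence \eqref{slow} and \eqref{temp} hold.

We first check \eqref{integral}, using $w^2\le\sum_jv_j^2$.
Since $\int v_j^2=2^{j+1}$, the terms with $2^j\le t$ contribute at most $4t$.
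If $2^j>t$, then $\{\Phi\le t\}$ is covered by fewer than $j$ intervals of length $2t$,
on which $|\xi-\zeta_j|\ge\zeta_j/2$.
The $j$-th term then contributes at most $2j\,4^{j+1}\zeta_j^{-2}\,t$,
and the sum of these is $\lesssim t$.

Next, take $\psi\in C_c^\infty((-1,1))$ equal to $1$ on $[-1/2,1/2]$.
Take also a non-negative $\phi\in\calS$ with $\phi\ge1$ on $[0,1]$ and
$\supp\widehat\phi\subset[-1,1]$. For $J\ge3$, put
\[
\sigma_\epsilon(\xi)=\sum_{j=J}^{2J}\epsilon_j\psi(2^{-j}(\xi-\zeta_j)),\qquad
f(x)=\phi(x)\prod_{j=J}^{2J}(1+\cos\zeta_jx).
\]
The symbols $\sigma_\epsilon$ are bounded in $S(w,g)$, uniformly in $J$.
Distinct frequencies of the Riesz product differ by at least $\zeta_J>2^{2J}+1$. Therefore,
\[
\|f\|_{L^1}=\|\phi\|_{L^1},\qquad
\sigma_\epsilon(D)f(x)=\frac12\,\phi(x)\sum_{j=J}^{2J}\epsilon_je^{i\zeta_jx}.
\]
By \eqref{PZ}, some choice of signs gives
$\|\sigma_\epsilon(D)f\|_{L^{1,\infty}}\gtrsim\sqrt J$.
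Letting $J\to\infty$ and recalling the last paragraph of Section \ref{sec2.2},
we conclude that some operator in $\op(S(w,g))$ is not of weak type $(1,1)$.
\end{remark}

\end{document}
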